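\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\N}{\mathcal{N}}

\title{A short proof of critical well-posedness for the $k$-dispersion generalized Benjamin-Ono equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the theorem of Campos, Linares and Santos that $u_t+D_x^\alpha u_x\pm u^ku_x=0$, with $1<\alpha\le2$ and $k\ge4$, is locally well-posed in the scale-invariant space $\dot H^{1/2-\alpha/k}(\R)$. The solution class and the condition on the time of existence are unchanged. We estimate the increments $u(t,x+h)-u(t,x)$ at the regularity $\dot H^{-1/2}$, where H\"older's inequality alone controls the nonlinear term. No fractional Leibniz rule, maximal function estimate or mixed-norm multiplier theorem is needed. Small data scattering and the subcritical theory in homogeneous spaces follow in a few lines.
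\end{abstract}

\section{Introduction}

This note concerns the initial value problem for the $k$-dispersion generalized Benjamin-Ono equations
\begin{equation}\label{eq}
\left\{
\begin{array}{l}
u_t+D_x^\alpha u_x+\mu\,u^ku_x=0,\quad (t,x)\in\R\times\R,\\
u(0,x)=u_0(x).
\end{array}
\right.
\end{equation}
The unknown is real, $1<\alpha\le2$, $\mu=\pm1$, $k\ge4$ is an integer, and $D_x^\alpha$ is the Fourier multiplier with symbol $|\xi|^\alpha$. The value $\alpha=2$ gives the generalized Korteweg-de Vries equation, and the excluded value $\alpha=1$ gives the generalized Benjamin-Ono equation. The rescaling $u\mapsto\lambda^{\alpha/k}u(\lambda^{\alpha+1}t,\lambda x)$ maps solutions to solutions and preserves the $\dot H^{s_k}$ norm of the data, where
\[
s_k:=\frac12-\frac\alpha k .
\]

For $\alpha=2$, well-posedness in $\dot H^{s_k}$ is due to Kenig, Ponce and Vega \cite{KPV93}. Farah and Pastor \cite{FP} gave another proof, and Molinet and Ribaud \cite{MR03} and Strunk \cite{Strunk} treated larger Besov spaces. For $\alpha=1$, Vento \cite{Vento} reached the critical index by means of a gauge transform. For $1<\alpha<2$, Farah, Linares and Pastor \cite{FLP} studied the problem in the energy space. Campos, Linares and Santos \cite{CLS} then obtained the critical result for all $1<\alpha\le2$. Their local theory is the starting point of the large data scattering theorem in \cite{CLS26}.

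Our purpose is to give a simpler proof of the critical theorem of \cite{CLS}. We keep the spaces of that paper. Put
\[
p=\frac{4\alpha+2}{\alpha-1},\qquad q=\frac{4\alpha+2}{3},\qquad a=\frac{(2\alpha+1)k}{\alpha+2},\qquad b=\frac{(2\alpha+1)k}{2(\alpha-1)}.
\]
For
\begin{equation}\label{range}
s_k\le s<s_k+\frac{2(\alpha^2-1)}{(2\alpha+1)k}=\frac12-\frac1a,
\end{equation}
define $b_s\in[b,\infty)$ by $\frac1{b_s}=\frac1b-\frac{s-s_k}{\alpha+1}$. On $[0,T]\times\R$ let
\[
\dot X^s_T:=\big\{u\in C([0,T];\dot H^s):\ D_x^{s+\frac12}u\in L^p_xL^q_t\big\},\qquad S^s_T:=L^a_xL^{b_s}_t,
\]
with the natural norms, and write $S_T:=S^{s_k}_T=L^a_xL^b_t$. Let $V_\alpha(t)$ be the multiplier with symbol $e^{-it\xi|\xi|^\alpha}$. As usual, $u$ is a solution of \eqref{eq} if
\begin{equation}\label{duhamel}
u=V_\alpha(t)u_0+\N(u),\qquad \N(u)(t):=-\frac{\mu}{k+1}\int_0^tV_\alpha(t-t')\,\partial_x(u^{k+1})(t')\,dt'.
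\end{equation}

\begin{theorem}[Critical local well-posedness, {\cite[Theorem 1.3]{CLS}}]\label{main}
Let $1<\alpha\le2$, $k\ge4$ and $u_0\in\dot H^{s_k}(\R)$. There is $\varepsilon_0>0$, depending only on $\alpha$, $k$ and $\|u_0\|_{\dot H^{s_k}}$, such that whenever
\begin{equation}\label{small}
\|V_\alpha(t)u_0\|_{S^{s_k}_T}\le\varepsilon_0,
\end{equation}
the problem \eqref{eq} has exactly one solution in $\dot X^{s_k}_T\cap S^{s_k}_T$. The same holds, with the same $T$, for all data in a neighborhood of $u_0$ in $\dot H^{s_k}$. The data-solution map is Lipschitz from this neighborhood into $\dot X^{s_k}_T\cap S^{s_k}_T$.
\end{theorem}

Condition \eqref{small} holds for all small $T$, by Lemma \ref{free} and dominated convergence. Two further results of \cite{CLS} come from the same estimates.

\begin{corollary}[Small data scattering]\label{scat}
If $\|u_0\|_{\dot H^{s_k}}$ is small enough, the solution exists for all $t\ge0$, and $V_\alpha(-t)u(t)$ converges in $\dot H^{s_k}$ as $t\to\infty$.
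\end{corollary}

\begin{theorem}[Subcritical well-posedness]\label{sub}
Let $s>s_k$ satisfy \eqref{range} and let $u_0\in\dot H^s(\R)$. There is $T=T(\|u_0\|_{\dot H^s})>0$ such that \eqref{eq} has exactly one solution in $\dot X^s_T\cap S^s_T$. The data-solution map is locally Lipschitz.
\end{theorem}

In \cite{CLS}, the linear estimates come from interpolating the local smoothing estimate, the maximal function estimate and a $BMO$ bound. They are completed by a Christ-Kiselev lemma and a Mikhlin-H\"ormander theorem for mixed norms. The nonlinear estimate rests on the mixed-norm fractional Leibniz rule of \cite[Theorem A.8]{KPV93}. Of these tools we keep only the Christ-Kiselev argument, which we give in full. The results that we quote are four textbook facts about scalar functions of one variable, stated in Section \ref{linear}.

The simplification comes from the following observation. The difference $z$ of two solutions satisfies
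\[
z_t+D_x^\alpha z_x+\partial_x(Wz)=0,
\]
where $W$ is a polynomial of degree $k$ in the two solutions. The norm of $L^p_xL^q_t$ corresponds to data in $\dot H^{-1/2}$, and at this level the Duhamel integral regains exactly the derivative in $\partial_x(Wz)$. So H\"older's inequality suffices to estimate $z$. Now a translate of a solution is a solution, and for $|s|<\frac12$ the $\dot H^s$ norm of $f$ is a weighted $L^2(dh)$ norm of $\|f(\cdot+h)-f\|_{\dot H^{-1/2}}$. The estimate for differences therefore contains the estimate in $\dot H^{s_k}$, and no fractional derivative ever falls on a product.

\begin{remark}
The individual devices are known. Finite differences replace fractional derivatives in the work of Ginibre and Velo \cite{GV} and of Cazenave and Weissler \cite{CW} on semilinear equations. Deducing regularity from a Lipschitz bound in a weaker norm goes back to Tartar \cite{Tartar}. The exchange of $x$ and $t$ in Lemma \ref{free} is taken from \cite{KPV91}. Lemma \ref{ck} is the argument of Christ and Kiselev \cite{CK}, in the form of the embedding $V^2\subset U^m$ of \cite{KT,HHK}; for the versions with reversed norms see \cite{MR04,BP}. The mixed-norm Leibniz rule is avoided in a different way, by dyadic decomposition of the nonlinearity, in \cite{Strunk,Gr}. Our contribution is to combine these devices at the level $\dot H^{-1/2}$, so that they give Theorem \ref{main} in its original spaces, uniqueness included. The other results of \cite{CLS}, among them those for $k=3$, are not treated here.
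\end{remark}

Section \ref{linear} fixes the notation and proves the linear estimates. Section \ref{wp} contains the nonlinear estimate and the proofs of the three statements above.

\section{Notations and linear estimates}\label{linear}

Implicit constants depend only on $\alpha$, $k$ and the exponents involved, and never on $T$ or $h$. For $\gamma<\frac12$, $\dot H^\gamma$ is the Hilbert space of tempered distributions with $\widehat f\in L^1_{loc}$ and $|\xi|^\gamma\widehat f\in L^2$. The class $\Sc_0$ of functions with $\widehat f\in C_c^\infty(\R\setminus\{0\})$ is dense in it.

We use the following classical facts, in which $2<r<\infty$ (see \cite{Grafakos,Stein}).
\begin{itemize}
\item \emph{Littlewood-Paley.} If $g\in\Sc(\R)$ and $\widehat{g_j}$ is the restriction of $\widehat g$ to $2^j\le|\tau|<2^{j+1}$, then $\|g\|_{L^r}\lesssim\|(\sum_j|g_j|^2)^{1/2}\|_{L^r}$.
\item \emph{Van der Corput.} If $\psi$ is real and smooth and $|\psi''|\ge\lambda>0$ on a bounded interval $J$, then $|\int_Je^{i\psi}|\lesssim\lambda^{-1/2}$.
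\item \emph{Riesz-Thorin.} An operator of norm $C_1$ on $L^2$ and of norm $C_2$ from $L^1$ to $L^\infty$ has norm at most $C_1^{2/r}C_2^{1-2/r}$ from $L^{r'}$ to $L^r$.
\item \emph{Hardy-Littlewood-Sobolev.} Convolution with $|x|^{-2/r}$ maps $L^{r'}(\R)$ to $L^r(\R)$.
\end{itemize}
If the functions $g_j$ have disjoint supports, then $|\sum g_j|^m=\sum|g_j|^m$. Minkowski's inequality, and its reverse for exponents at most one, then give
\begin{equation}\label{disjoint}
\begin{aligned}
\Big\|\sum g_j\Big\|_{L^r_xL^\rho_t}^m&\le\sum\|g_j\|_{L^r_xL^\rho_t}^m&&\text{if } m\le\min(r,\rho),\\
\Big\|\sum g_j\Big\|_{L^r_xL^\rho_t}^m&\ge\sum\|g_j\|_{L^r_xL^\rho_t}^m&&\text{if } m\ge\max(r,\rho).
\end{aligned}
\end{equation}

Call $(r,\rho)$ \emph{admissible with regularity $\gamma$} if
\[
2<r,\rho<\infty,\qquad \frac2r+\frac1\rho\le\frac12,\qquad \gamma=\frac12-\frac1r-\frac{\alpha+1}{\rho}.
\]
We have $\frac2p+\frac1q=\frac12$ and $\frac2a+\frac1b=\frac2k\le\frac12$. The pair $(p,q)$ is admissible with regularity $-\frac12$, and $(a,b_s)$ is admissible with regularity $s$.

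\begin{lemma}\label{free}
If $(r,\rho)$ is admissible with regularity $\gamma$, then
\[
\|V_\alpha(t)f\|_{L^r_xL^\rho_t(\R^2)}\lesssim\|f\|_{\dot H^\gamma}.
\]
\end{lemma}

\begin{proof}
Let $f\in\Sc_0$. The substitution $\tau=-\xi|\xi|^\alpha$, with inverse $\xi(\tau)$, gives
\[
V_\alpha(t)f(x)=\int e^{i(t\tau+x\xi(\tau))}g(\tau)\,d\tau,\qquad g(\tau)=\frac1{2\pi}|\xi'(\tau)|\,\widehat f(\xi(\tau)).
\]
For fixed $x$, the Littlewood-Paley pieces of this function of $t$ are $V_\alpha(t)f_j(x)$, where $\widehat{f_j}$ is the restriction of $\widehat f$ to $2^j\le|\xi|^{\alpha+1}<2^{j+1}$. By the Littlewood-Paley and Minkowski inequalities,
\[
\|V_\alpha(t)f\|_{L^r_xL^\rho_t}^2\lesssim\sum_j\|V_\alpha(t)f_j\|_{L^r_xL^\rho_t}^2 .
\]
It is thus enough to prove the estimate for each $f_j$, and by scaling we may take $j=0$. Then $g$ is supported in $A=\{1\le|\tau|<2\}$, and $\|g\|_{L^2}\sim\|f_0\|_{\dot H^\gamma}$. By the $TT^*$ argument, we must show that convolution with
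\[
K(t,x)=\int_Ae^{i(t\tau+x\xi(\tau))}\,d\tau
\]
maps $L^{r'}_xL^{\rho'}_t$ to $L^r_xL^\rho_t$.

For fixed $x$, convolution with $K(\cdot,x)$ has norm $2\pi$ on $L^2_t$, by Plancherel's theorem. Since $|\xi''|\sim1$ on $A$, van der Corput's lemma gives $|K(t,x)|\lesssim(1+|x|)^{-1/2}$. By the Riesz-Thorin theorem, the norm from $L^{\rho'}_t$ to $L^\rho_t$ is
\[
\lesssim(1+|x|)^{\frac1\rho-\frac12}\le|x|^{-\frac2r}.
\]
The Hardy-Littlewood-Sobolev inequality in $x$ completes the proof.
\end{proof}

The next lemma allows the datum to vary with time.

\begin{lemma}\label{ck}
Let $(r,\rho)$ be admissible with regularity $\gamma$. Suppose that $w:[0,T]\to\dot H^\gamma$ satisfies
\[
\|w(t)-w(t')\|_{\dot H^\gamma}^2\le\phi(t)-\phi(t')\qquad(0\le t'\le t\le T),
\]
where $\phi$ is continuous and $\phi(0)=0$. Then
\[
\|V_\alpha(t)w(t)\|_{L^r_xL^\rho_t([0,T]\times\R)}\lesssim\|w(0)\|_{\dot H^\gamma}+\phi(T)^{1/2}.
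\]
\end{lemma}

\begin{proof}
If $\phi(T)=0$, this is Lemma \ref{free}. Otherwise normalize $\phi(T)=1$. Split $[0,T]$ in two repeatedly, so that $\phi$ increases by $2^{-n}$ across each of the $2^n$ intervals of generation $n$. Let $w_n$ be the step function that equals, on each of these intervals, the value of $w$ at the left endpoint. Then $w_0=w(0)$, and $w_n\to w$ uniformly in $\dot H^\gamma$.

On each interval of generation $n+1$, the difference $w_{n+1}-w_n$ is a constant of norm at most $2^{-n/2}$. Lemma \ref{free} and \eqref{disjoint}, with $m=\min(r,\rho)>2$, give
\[
\|V_\alpha(t)(w_{n+1}-w_n)(t)\|_{L^r_xL^\rho_t}\lesssim2^{n/m}\,2^{-n/2}.
\]
Sum over $n\ge0$.
\end{proof}

We now introduce the increments $\Delta_hf(x):=f(x+h)-f(x)$. Fix $s$ as in \eqref{range} and put $\sigma=s+\frac12$, so that $0<\sigma<1$. By scaling, $\int|e^{ih\xi}-1|^2|h|^{-1-2\sigma}dh=c_\sigma|\xi|^{2\sigma}$ with $0<c_\sigma<\infty$. Hence, whenever $\widehat f\in L^1_{loc}$,
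\begin{equation}\label{plancherel}
\int_\R\|\Delta_hf\|_{\dot H^{-1/2}}^2\,\frac{dh}{|h|^{1+2\sigma}}=c_\sigma\|f\|_{\dot H^s}^2 .
\end{equation}
For an interval $I$, let $Y(I)=L^p_xL^q_t(I\times\R)$ and $Y'(I)=L^{p'}_xL^{q'}_t(I\times\R)$. We write $Y_T$ and $Y'_T$ when $I=[0,T]$. If $Z$ is one of these spaces, we imitate \eqref{plancherel} and set
\[
[u]_Z^2:=\int_\R\|\Delta_hu\|_Z^2\,\frac{dh}{|h|^{1+2\sigma}} .
\]
The fixed point will be found in the space $E_T$ with norm
\[
\|u\|_{E_T}:=\|u\|_{\dot X^s_T}+\|u\|_{S^s_T}+[u]_{Y_T}.
\]
Up to a constant, $\Delta_hu$ is the convolution in $x$ of $D_x^\sigma u$ with $|x+h|^{\sigma-1}-|x|^{\sigma-1}$. This kernel has $L^1$ norm $C|h|^\sigma$, so
\begin{equation}\label{increment}
\|\Delta_hu\|_{Y_T}\lesssim|h|^\sigma\|u\|_{\dot X^s_T}.
\end{equation}
By \eqref{increment} and Fatou's lemma, $E_T$ is complete.

\begin{proposition}\label{lin}
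Let $F\in L^1([0,T];H^{-1})$ and
\[
u(t)=V_\alpha(t)f+\int_0^tV_\alpha(t-t')\,\partial_xF(t')\,dt'.
\]
Each of the following estimates holds when its right side is finite:
\begin{align}
\|u\|_{Y_T}&\lesssim\|f\|_{\dot H^{-1/2}}+\|F\|_{Y'_T},\label{low}\\
\|u\|_{E_T}&\lesssim\|f\|_{\dot H^s}+[F]_{Y'_T}.\label{high}
\end{align}
\end{proposition}

\begin{proof}
Let $w(t)=V_\alpha(-t)u(t)$, and let $I=[t',t]\subset[0,T]$. For $\varphi\in\Sc_0$, Lemma \ref{free} with the pair $(p,q)$ gives
\[
|\langle w(t)-w(t'),\varphi\rangle|=\Big|\int_I\!\int_\R F(\theta)\,V_\alpha(\theta)\partial_x\varphi\,dx\,d\theta\Big|\lesssim\|F\|_{Y'(I)}\|\varphi\|_{\dot H^{1/2}}.
\]
Since $p',q'<2$, duality and the second line of \eqref{disjoint} with $m=2$ yield
\begin{equation}\label{varlow}
\|w(t)-w(t')\|_{\dot H^{-1/2}}^2\lesssim\|F\|_{Y'(I)}^2\le\|F\|_{Y'([0,t])}^2-\|F\|_{Y'([0,t'])}^2 .
\end{equation}
The function $t\mapsto\|F\|^2_{Y'([0,t])}$ is continuous by dominated convergence, so \eqref{low} follows from Lemma \ref{ck}.

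To prove \eqref{high}, apply \eqref{varlow} and the square of \eqref{low} to $(\Delta_hu,\Delta_hf,\Delta_hF)$, and integrate against $|h|^{-1-2\sigma}dh$. By \eqref{plancherel} we obtain $[u]_{Y_T}\lesssim\|f\|_{\dot H^s}+[F]_{Y'_T}$ and
\begin{equation}\label{varhigh}
\|w(t)-w(t')\|_{\dot H^s}^2\lesssim[F]_{Y'([0,t])}^2-[F]_{Y'([0,t'])}^2 .
\end{equation}
The right side is again the increment of a continuous function. Hence $u\in C([0,T];\dot H^s)$, with the required bound. Finally, Lemma \ref{ck} bounds $\|u\|_{S^s_T}$ when applied to $w$ with the pair $(a,b_s)$, and bounds $\|D_x^\sigma u\|_{Y_T}$ when applied to $D_x^\sigma w$ with the pair $(p,q)$.
\end{proof}

\section{Well-posedness theory for $k\ge4$}\label{wp}

Until Section \ref{subsec} we take $s=s_k$, so that $\|u\|_{S_T}\le\|u\|_{E_T}$. The exponents satisfy
\begin{equation}\label{holder}
\frac1{p'}=\frac1p+\frac ka,\qquad \frac1{q'}=\frac1q+\frac kb .
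\end{equation}

We first check that \eqref{duhamel} makes sense for every $u\in\dot X^s_T\cap S_T$. Let $\bar u=\int_0^1u(t,x+h)\,dh$. Then $\bar u\in L^\infty_xL^b_t$ by H\"older's inequality, and $u-\bar u\in Y_T$ by \eqref{increment}. Thus
\[
u^{k+1}=u^k(u-\bar u)+u^k\bar u\in L^{p'}_xL^{q'}_t+L^{a/k}_xL^{b/(k+1)}_t .
\]
Here $1<p'\le q'<2$ and $1<\frac ak<2\le\frac b{k+1}$. So each term lies in some $L^r([0,T]\times\R)$ with $1<r<2$, and $u^{k+1}\in L^1([0,T];H^{-1})$.

\begin{proposition}\label{nonlin}
For $v_0,\dots,v_k\in\dot X^s_T\cap S_T$ and $h\in\R$,
\begin{equation}\label{product}
\|\Delta_h(v_0\cdots v_k)\|_{Y'_T}\le\sum_{j=0}^k\|\Delta_hv_j\|_{Y_T}\prod_{i\ne j}\|v_i\|_{S_T}.
\end{equation}
Moreover, there is a constant $C_0$ such that $\|V_\alpha(t)f\|_{E_T}\le C_0\|f\|_{\dot H^s}$ and, for $u,v\in E_T$,
\begin{equation}\label{contract}
\|\N(u)-\N(v)\|_{E_T}\le C_0\big(\|u\|_{S_T}+\|v\|_{S_T}\big)^{k-1}\big(\|u\|_{E_T}+\|v\|_{E_T}\big)\|u-v\|_{E_T}.
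\end{equation}
\end{proposition}

\begin{proof}
With $v^h(t,x)=v(t,x+h)$ we have
\[
\Delta_h(v_0\cdots v_k)=\sum_{j=0}^kv_0^h\cdots v_{j-1}^h\,(\Delta_hv_j)\,v_{j+1}\cdots v_k .
\]
The $S_T$ norm is translation invariant, so \eqref{product} is H\"older's inequality with the exponents \eqref{holder}. Taking the norm of $L^2(|h|^{-1-2\sigma}dh)$ in \eqref{product} gives
\begin{equation}\label{productint}
[v_0\cdots v_k]_{Y'_T}\le\sum_{j=0}^k[v_j]_{Y_T}\prod_{i\ne j}\|v_i\|_{S_T}.
\end{equation}
Apply this to each term of $u^{k+1}-v^{k+1}=\sum_{j=0}^ku^jv^{k-j}(u-v)$. Then \eqref{high} with $f=0$ gives \eqref{contract}. The bound for $V_\alpha(t)f$ is \eqref{high} with $F=0$.
\end{proof}

\subsection{The critical space $\dot H^{s_k}(\R)$}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence and Lipschitz dependence.} Fix $M\ge1+C_0\|u_0\|_{\dot H^s}$. Since $k>2$, we can choose $\varepsilon_0=\varepsilon_0(M)\in(0,1]$ such that
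\[
L:=2C_0M(4\varepsilon_0)^{k-1}\le\frac{\varepsilon_0}{2M}.
\]
Assume \eqref{small}, and let $B$ be the closed ball in $E_T$ with center $V_\alpha(t)u_0$ and radius $\varepsilon_0$. Every $u\in B$ has $\|u\|_{S_T}\le2\varepsilon_0$ and $\|u\|_{E_T}\le M$. By \eqref{contract}, the map $\N$ is Lipschitz on $B\cup\{0\}$ with constant $L\le\frac12$. In particular, $\|\N(u)\|_{E_T}\le LM\le\varepsilon_0/2$ on $B$.

It follows that $u\mapsto V_\alpha(t)f+\N(u)$ is a contraction of $B$ into itself whenever $\|f-u_0\|_{\dot H^s}\le\varepsilon_0/(2C_0)$. Its fixed point $u_f$ is a solution with datum $f$. For two such data $f$ and $g$,
\[
\|u_f-u_g\|_{E_T}\le C_0\|f-g\|_{\dot H^s}+\tfrac12\|u_f-u_g\|_{E_T},
\]
which is the Lipschitz bound.

\emph{Uniqueness.} Let $u,v\in\dot X^s_T\cap S_T$ be solutions with the same datum $f$. Both are continuous in $\dot H^s$, and we may restart them at the largest time up to which they agree. So it suffices to show that $u=v$ on some interval $[0,\delta]$. As $\delta\to0$, the norms $\|u\|_{S_\delta}$ and $\|v\|_{S_\delta}$ tend to zero.

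Apply $\Delta_h$ to \eqref{duhamel}. By \eqref{low} and \eqref{product},
\[
\|\Delta_hu\|_{Y_\delta}\lesssim\|\Delta_hf\|_{\dot H^{-1/2}}+\|u\|_{S_\delta}^k\|\Delta_hu\|_{Y_\delta}.
\]
The left side is finite by \eqref{increment}. The last term can therefore be absorbed for small $\delta$, independently of $h$, and \eqref{plancherel} gives $[u]_{Y_\delta}\lesssim\|f\|_{\dot H^s}$. The same holds for $v$. Thus $u$ and $v$ are bounded in $E_\delta$ as $\delta\to0$. For small $\delta$, \eqref{contract} now gives $\|u-v\|_{E_\delta}\le\frac12\|u-v\|_{E_\delta}$, so $u=v$ on $[0,\delta]$.
\end{proof}

No constant above depends on $T$. If \eqref{small} holds with $T=\infty$, the solutions on finite intervals agree by uniqueness, and monotone convergence gives the theorem on $[0,\infty)$.

\begin{proof}[Proof of Corollary \ref{scat}]
Take $M=1+C_0$ and $\|u_0\|_{\dot H^{s_k}}\le\min(1,\varepsilon_0/C_0)$. Then \eqref{small} holds for every $T$, and $\|u\|_{E_T}\le M$. By \eqref{productint}, the nondecreasing function $t\mapsto[u^{k+1}]^2_{Y'([0,t])}$ is bounded. By \eqref{varhigh}, $V_\alpha(-t)u(t)$ is Cauchy in $\dot H^{s_k}$ as $t\to\infty$.
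\end{proof}

\subsection{The spaces $\dot H^s(\R)$ with $s>s_k$}\label{subsec}

\begin{proof}[Proof of Theorem \ref{sub}]
Let $T\le1$. H\"older's inequality in time gives
\[
\|u\|_{S_T}\le T^{\frac{s-s_k}{\alpha+1}}\|u\|_{S^s_T}\le\|u\|_{E_T}.
\]
Proposition \ref{nonlin} and the proof of Theorem \ref{main} used $s=s_k$ only through the inclusion $S^s_T\subset S_T$ and the inequality $\|u\|_{S_T}\le\|u\|_{E_T}$. They therefore hold for the present $s$. Finally,
\[
\|V_\alpha(t)u_0\|_{S_T}\le C_0T^{\frac{s-s_k}{\alpha+1}}\|u_0\|_{\dot H^s},
\]
so \eqref{small} holds for a time $T$ that depends only on $\|u_0\|_{\dot H^s}$.
\end{proof}

\end{document}
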